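\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exa}[defi]{Example}

\newcommand{\R}{{\mathds R}}
\newcommand{\Z}{{\mathds Z}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\begin{document}

\title[Linear Processes without Smooth Innovations]{Donsker's Theorem and $U$-Quantiles for Short Memory Linear Processes without Smooth Innovations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Donsker's theorem for the empirical distribution function of every linear process with absolutely summable coefficients, a bounded marginal density and innovations with finite moments. The innovations may be discrete. Summability cannot be weakened, and it was known to suffice only for smooth innovations. Assuming just a finite variance, we obtain the Bahadur representation and the central limit theorem for sample quantiles and for $U$-quantiles such as the Hodges-Lehmann estimator. One of the tools is a covariance inequality for half-spaces under product measures which is linear in the coefficients, as in the Gaussian case.
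\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sample Quantiles}

The sample mean of a linear process with finite variance is asymptotically normal whenever the coefficients are absolutely summable. For the sample median and the Hodges-Lehmann estimator, such results have required either smooth innovations or a faster decay of the coefficients. We show that neither is needed if the observations have a bounded density. We deal with the empirical distribution function first and pass from there to $U$-quantiles.

Definitions and examples are collected in this section, and the theorems are stated in Section 2. Section 3 provides the tools and Section 4 completes the proofs. In every section, sample quantiles come before $U$-quantiles.

Throughout, $(\e_l)_{l\in\Z}$ are independent and identically distributed with mean $0$ and variance $1$, and
\[
X_k=\sum_{j\in\Z}a_j\e_{k-j}.
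\]
Let $F$ be the distribution function of $X_0$ and $F_n(t)=\frac1n\sum_{k=1}^n\ind_{\{X_k\le t\}}$, and put $F_n^{-1}(p)=\inf\{t:F_n(t)\ge p\}$. If $F(t_p)=p$ and $F'(t_p)>0$, the representation of Bahadur \cite{baha} reads
\begin{equation}\label{bah}
F_n^{-1}(p)=t_p+\frac{p-F_n(t_p)}{F'(t_p)}+R_n .
\end{equation}
For independent data, Ghosh \cite{ghos} proved $R_n=o_P(n^{-1/2})$ with no further assumption.

The literature on linear processes has two branches. The first reaches the condition $\sum|a_j|<\infty$, but needs smooth innovations. Doukhan and Surgailis \cite{douk} proved Donsker's theorem when the characteristic function of $\e_0$ decays polynomially, and Wu \cite{wu} obtained almost sure rates in \eqref{bah} when $\e_0$ has a bounded density with bounded derivative. There, as in Ho and Hsing \cite{ho}, integrating out a few innovations turns an indicator into a smooth function. For discrete innovations this never happens.

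The second branch allows discrete innovations, for which even strong mixing may fail \cite{andr}, and pays with a faster decay. It includes Hesse \cite{hess}, Dedecker and Prieur \cite{depr}, Berkes, H\"ormann and Schauer \cite{berk} and Wendler \cite{wend}. The strongest results of this type known to us are those of Dedecker \cite{dede} and Dedecker, Merlev\`ede and Rio \cite{dmr}. With the usual coupling bounds, they give Donsker's theorem for one-sided sequences $a_j=O(j^{-\beta})$ with $\beta>3/2$, if the marginal density and the innovations are bounded. Our first aim is to close the gap between the two branches.

\begin{defi}
The linear process satisfies Condition (A) if $\sum_j|a_j|<\infty$ and $F$ has a density bounded by some constant $L$.
\end{defi}

No monotonicity or rate of decay is assumed, and the process need not be causal or invertible. We fix $c_0>0$ such that
\begin{equation}\label{cf}
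|Ee^{iu\e_0}|\le e^{-u^2/4}\qquad\text{for }|u|\le c_0 .
\end{equation}

\begin{exa}
The density assumption is often automatic. By \eqref{cf},
\[
|Ee^{iuX_0}|\le\exp\Big(-\frac{u^2}4\sum_{j:\,|a_j|\le c_0/|u|}a_j^2\Big).
\]
This is integrable, for every innovation law, if $(|a_j|)_{j\ge1}$ is summable and regularly varying. Condition (A) also holds for random signs $\e_l$ and $a_j=2^{-j}\ind_{\{j\ge1\}}$, where $X_0$ is uniform on $[-1,1]$.
\end{exa}

\begin{exa}\label{counter}
Continuity of $F$ is not enough, however fast the coefficients decay. Take random signs, and let $(a_j)$ consist of blocks of $N_r$ coefficients equal to $b_r>0$, where $N_r\to\infty$ is even and $\sum_{q>r}N_qb_q<b_r$. Then $F$ is continuous. A sign in block $r$ decides whether $X_0\le0$ if each earlier block sums to $0$, the other signs of block $r$ sum to $-1$, and the later blocks have a positive total. So for $j$ in block $r$,
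\[
I_j:=-E[\e_{-j}\ind_{\{X_0\le0\}}]\ge\tfrac14\prod_{q\le r}(2N_q)^{-1/2}.
\]
If $N_r$ grows quickly, then $\sum I_j=\infty$. Bessel's inequality now gives $n\var F_n(0)\ge n^{-1}\sum_l(\sum_{k=1}^nI_{k-l})^2\to\infty$.
\end{exa}

We integrate out the innovations according to the size of their coefficients instead of their position in time. Arguments of Littlewood-Offord type then replace smoothness. Splitting a linear form into large coefficients and a nearly Gaussian rest is familiar from the study of threshold functions, see Servedio \cite{serv}.

\subsection{$U$-Quantiles}

\begin{defi}
A kernel is a measurable function $h:\R^3\to[0,1]$ which is symmetric in its first two arguments and nondecreasing in the third. With independent copies $X,X'$ of $X_0$, put
\[
U_n(t)=\frac2{n(n-1)}\sum_{1\le i<j\le n}h(X_i,X_j,t),\qquad U(t)=Eh(X,X',t),
\]
and $h_1(x,t)=Eh(x,X',t)-U(t)$. The empirical $U$-quantile is $U_n^{-1}(p)=\inf\{t:U_n(t)\ge p\}$.
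\end{defi}

Wendler \cite{wend} established the Bahadur representation for $U$-quantiles of dependent data; versions for processes are in \cite{wen2} and \cite{voge}. Linear processes with discrete innovations are a motivating example in \cite{wend}. With the approximation bound given there, they are covered if $\sum_{j>l}|a_j|=O(l^{-\beta})$ for some $\beta>6$. Our second aim is to treat $U$-quantiles under Condition (A). We use the variation condition of Denker and Keller \cite{denk}, transferred to the quantile scale.

\begin{defi}\label{varcond}
A function on $(0,1)^2$ satisfies the variation condition with constant $V$ if, for every $q\ge0$, its oscillations over the $4^q$ closed dyadic squares of side $2^{-q}$, intersected with $(0,1)^2$, sum to at most $V2^q$. A kernel $h$ satisfies the variation condition if the functions $(u,v)\mapsto h(F^{-1}(u),F^{-1}(v),t)$ do so with one constant for all $t$.
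\end{defi}

\begin{exa}[Hodges-Lehmann and $Q_n$ estimators]\label{kernels}
If a function with values in $[0,1]$ is monotone in each argument, the oscillations telescope along the diagonals of the grid, so $V=2$ works for every $F$. This covers $\ind_{\{(x+y)/2\le t\}}$, whose $0.5$-$U$-quantile is the Hodges-Lehmann estimator, and $\frac12(\ind_{\{x\le t\}}+\ind_{\{y\le t\}})$, for which $U_n=F_n$. The kernel $\ind_{\{|x-y|\le t\}}$ of the $Q_n$ estimator of scale is a difference of two such functions, so $V=4$ works.
\end{exa}

\section{Main results}

\subsection{Sample Quantiles}

Let $Q(Z,b)=\sup_xP[x\le Z\le x+b]$ be the concentration function of a random variable $Z$.

\begin{theo}\label{thcov}
Let $X=\sum_ja_j\e_j$ and $X'=\sum_ja_j'\e_j$ have square summable coefficients. Then for all $t,t'\in\R$
\[
\big|\cov\big[\ind_{\{X\le t\}},\ind_{\{X'\le t'\}}\big]\big|\le C\sum_{j:\,a_ja_j'\ne0}Q(X,|a_j|)\,Q(X',|a_j'|),
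\]
where $C$ depends only on the law of $\e_0$. If $X$ and $X'$ have densities bounded by $L$ and $L'$, the right side is at most $CLL'\sum_j|a_ja_j'|$.
\end{theo}

\begin{rem}
Smoothing the indicators, as is done for associated variables \cite{yu}, gives only the cube root of $\sum|a_ja'_j|$. By the linear bound, the series
\[
\Gamma(t,t')=\sum_{k\in\Z}\cov\big[\ind_{\{X_0\le t\}},\ind_{\{X_k\le t'\}}\big]
\]
converges absolutely and uniformly under Condition (A).
\end{rem}

The next theorem is our main result. Weak convergence in $\ell^\infty$ and bounds for suprema are understood in terms of outer probability.

\begin{theo}\label{thdon}
Assume Condition (A) and $E|\e_0|^m<\infty$ for all $m$. Then $\sqrt n(F_n-F)$ converges weakly in $\ell^\infty(\R)$ to a centered Gaussian process with covariance function $\Gamma$, whose paths are continuous and vanish at $\pm\infty$.
\end{theo}

\begin{rem}
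Summability cannot be weakened. For Gaussian innovations and any $a_j\ge0$ with $\sum a_j^2<\infty=\sum a_j$, projection on the innovations gives $n\var F_n(t)\ge F'(t)^2n^{-1}\var\sum_{k=1}^nX_k\to\infty$. By Example \ref{counter}, the assumption on the density cannot simply be dropped. The proof uses a large but finite number of moments. We do not know whether two moments suffice in Theorem \ref{thdon}. They do suffice for a single quantile.
\end{rem}

\begin{cor}
Assume Condition (A), and let $F$ be differentiable at $t_p$ with $F(t_p)=p$ and $F'(t_p)>0$. Then \eqref{bah} holds with $R_n=o_P(n^{-1/2})$, and
\[
\sqrt n\big(F_n^{-1}(p)-t_p\big)\xrightarrow{\mathcal D}N\big(0,\Gamma(t_p,t_p)/F'(t_p)^2\big).
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{thu} and Corollary \ref{coru} below to the second kernel of Example \ref{kernels}.
\end{proof}

\subsection{$U$-Quantiles}

If $U(t_p)=p$ and $U'(t_p)>0$, we write
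\[
R_n'(p)=U_n^{-1}(p)-t_p-\frac{p-U_n(t_p)}{U'(t_p)}.
\]

\begin{theo}\label{thu}
Assume Condition (A), and let the kernel $h$ satisfy the variation condition.
\begin{enumerate}
\item If $U$ is differentiable at $t_p$ with $U(t_p)=p$ and $U'(t_p)>0$, then $R_n'(p)=o_P(n^{-1/2})$.
\item If $\e_0$ has all moments and $U$ has a continuous positive derivative near a compact interval $T$, then $\sup_{p\in U(T)}|R_n'(p)|=o_P(n^{-1/2})$.
\end{enumerate}
\end{theo}

\begin{rem}
In contrast to \cite{wend}, the innovations are independent, and we claim no almost sure rate. Under Condition (A), the Hodges-Lehmann kernel always gives a continuously differentiable $U$, because the density of $F$ is square integrable.
\end{rem}

\begin{cor}\label{coru}
In the situation of Theorem \ref{thu}(1), $\sqrt n(U_n^{-1}(p)-t_p)\xrightarrow{\mathcal D}N(0,\sigma(p,p))$, where
\[
\sigma(p,p')=\frac4{U'(t_p)U'(t_{p'})}\sum_{k\in\Z}\cov\big[h_1(X_0,t_p),h_1(X_k,t_{p'})\big].
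\]
In the situation of Theorem \ref{thu}(2), this process converges weakly in $\ell^\infty(U(T))$ to a centered Gaussian process with covariance function $\sigma$.
\end{cor}

\begin{proof}
The finite dimensional distributions converge by Theorem \ref{thu}, Line \eqref{linear}, Proposition \ref{clt} and the Cram\'er-Wold device. Asymptotic equicontinuity follows from \eqref{equi}.
\end{proof}

\section{Preliminary results}

\subsection{Sample Quantiles}

Constants $C$ may change from line to line. In Lemmas \ref{conc} and \ref{chain} and in the proof of Theorem \ref{thcov} they depend at most on the law of $\e_0$. Elsewhere they may also depend on $(a_j)$, $L$, $V$ and the exponents $p$ and $\alpha$ used below, but never on $n$, $r$, $b$ or $t$. Adding an independent variable does not increase $Q$, and $Q(Z,yb)\le\lceil y\rceil Q(Z,b)$ for $y>0$.

\begin{lem}\label{conc}
Let $W=\sum c_j\e_j$ with $|c_j|\le b$ and $v^2=\sum c_j^2$.
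\begin{enumerate}
\item If $H,Z$ are independent and $EZ^2\le\tau^2$, then $Q(H,\tau)\le7Q(H+Z,\tau)$.
\item $Q(W,b)\le Cb/v$.
\item If $H$ is independent of $W$ and $\tau\ge\max\{b,v\}$, then
\[
Q(H+W,b)\le Cb(b^2+v^2)^{-1/2}Q(H,\tau).
\]
\end{enumerate}
\end{lem}

\begin{proof}
As $P[|Z|\le2\tau]\ge\frac34$, we have $\frac34Q(H,\tau)\le Q(H+Z,5\tau)$, which gives (1). Part (2) is classical. It follows from \eqref{cf} and Esseen's inequality $Q(W,b)\le Cb\int_{|u|\le c_0/b}|Ee^{iuW}|du$, see \cite[Chapter 1]{petr}.

Part (3) is trivial if $v\le2b$. Otherwise split $W$ into two independent sums with variances at least $v^2/4$. If $W\in[y,y+b]$ and $|y|>2\tau$, one of them has modulus at least $|y|/4$. Apply Chebyshev's inequality to this one and (2) to the other. Together with (2) for $|y|\le2\tau$, this gives
\[
P[y\le W\le y+b]\le C(b/v)(1+|y|/\tau)^{-2}\qquad\text{for all }y.
\]
Now integrate against the law of $H$ over intervals of length $\tau$.
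\end{proof}

The next lemma will replace a local limit theorem. Its proof adapts the random chains of Lubell \cite{lube}; the use of Sperner theory for such sums goes back to Erd\H os \cite{erdo}.

\begin{lem}\label{chain}
Let $\ell\ge0$, $\ell_1,\dots,\ell_K\in[\ell,\ell+b/K]$ and $\ell_{K+1},\dots,\ell_{2K}\in[\ell-b/K,\ell]\cap[0,\infty)$. Let $H,\xi_1,\dots,\xi_{2K}$ be independent, with $\xi_i$ uniform on $\{0,1\}$, and put $g(x)=P[x<H+\sum\xi_i\ell_i\le x+\ell]$. Then
\[
|g(x)-g(x')|\le CK^{-1/2}Q(H,b)\qquad\text{if }|x-x'|\le b .
\]
\end{lem}

\begin{proof}
We may assume $\ell>0$. Let $J$ be binomial with parameters $K$ and $\frac12$, and $\pi(z)=P[z<\ell J\le z+\ell]$. This function is unimodal and bounded by $K^{-1/2}$. Let $B^+$ and $B^-$ be the sums of $\xi_i\ell_i$ over the first and the last $K$ indices. Then $B^\pm$ is distributed as $B^\pm_J$, where $B_m^\pm$ is the sum of the first $m$ of the $K$ lengths in a uniformly random order, independent of $J$. Extend both chains to $m\in\Z$ by steps of length $\ell$. Then $|B^\pm_m-m\ell|\le b$ for all $m$.

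If $B_m^\pm\in(z,z+\ell]$, then $P[J=m]=\pi(z+m\ell-B_m^\pm)$. This happens for at most one $m$ in the chain $B^+$ and for at least one $m$ in the chain $B^-$. Hence
\[
P[z<B^+\le z+\ell]\le\sup_{|u|\le b}\pi(z+u),\qquad P[z<B^-\le z+\ell]\ge\inf_{|u|\le b}\pi(z+u).
\]
Use the first bound for $g(x)$ and the second for $g(x')$. In each case couple the other sum with $\ell J$. This gives $g(x)-g(x')\le E\,o(x-H-\ell J)$, where $o(z)$ is the oscillation of $\pi$ on $[z-3b,z+3b]$. Finally, $\sum_{m\in\Z}\sup_{mb\le z\le(m+1)b}o(z)\le14K^{-1/2}$.
\end{proof}

Let $(\e_l^*)$ be an independent copy of $(\e_l)$ and $Y_l=|\e_l-\e_l^*|$. For a function $G$ of the innovations, let $G^{(l)}$ be its value with $\e_l$ replaced by $\e_l^*$, and $D_lG=G-G^{(l)}$. We call $G$ \emph{$l$-centered} if integrating out $\e_l$ gives zero. Part (2) of the next lemma is a version of Chatterjee's moment inequality for exchangeable pairs \cite{chat}.

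\begin{lem}\label{resample}
\begin{enumerate}
\item If $d,G\in L^2$ and $d$ is $l$-centered, then $E[dG]=\frac12E[D_ld\,D_lG]$.
\item If $G$ is bounded and $G=\sum_l\delta_l$ in $L^2$ with $l$-centered $\delta_l$, then for even $p$
\[
\|G\|_p^2\le p\,\Big\|\sum_l|D_l\delta_l|\,|D_lG|\Big\|_{p}.
\]
\item If $\zeta_k=\zeta((\e_{k-j})_{j\in\Z})\in L^2$, then $\var\sum_{k=1}^n\zeta_k\le n(\sum_l\|D_l\zeta_0\|_2)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $E[dG^{(l)}]=0$ and $\e_l,\e_l^*$ are exchangeable. For (2), apply (1) to $\delta_l$ and $G^{p-1}$, and use $|x^{p-1}-y^{p-1}|\le p|x-y|(x^{p-2}+y^{p-2})$. By exchangeability, $EG^p\le pE[G^{p-2}\sum_l|D_l\delta_l||D_lG|]$, and H\"older's inequality finishes the argument. In (3), the Efron-Stein inequality bounds the variance by $\sum_l(\sum_{k=1}^n\|D_l\zeta_k\|_2)^2$, and the claim follows from stationarity.
\end{proof}

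Let $\prec$ be the order given by any enumeration of $\{j:a_j\ne0\}$, and $X_{\prec j}=\sum_{i\prec j}a_i\e_{-i}$. Applied to a function of $X_k$, the operator $E_J$ integrates out the variables $\e_{k-i}$, $i\in J$. For bounded measurable $g$ put
\[
d_{k,j}=\big(E_{\{i\prec j\}}-E_{\{i\preceq j\}}\big)g(X_k).
\]
By reverse martingale convergence and the zero-one law, $g(X_k)-Eg(X_k)=\sum_jd_{k,j}$, an orthogonal series. With $l=k-j$, the term $d_{k,j}$ is $l$-centered and $D_ld_{k,j}=E_{\{i\prec j\}}D_lg(X_k)$. For $g=\ind_{(-\infty,t]}$, this is, up to sign, the probability that $X_{\prec j}$ falls into an interval of length $|a_j|Y_l$. Therefore
\begin{equation}\label{kernel}
|D_ld_{k,j}|\le(1+Y_l)\,Q(X_{\prec j},|a_j|).
\end{equation}
By integration, the same holds for absolutely continuous $g$ with the additional factor $\int|g'|$.

\emph{For the rest of this subsection we work under the assumptions of Theorem \ref{thdon}}, and by scaling we take $\sum|a_j|=1$. For $r\ge0$ let
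\[
A_r=\{j:2^{-r-1}<|a_j|\le2^{-r}\},\qquad N_r=\#A_r,\qquad\tau_r^2=\sum_{q\ge r}N_q4^{-q}.
\]
Since $\sum_rN_r2^{-r}\le2$,
\begin{equation}\label{tau}
N_r\le2^{r+1},\qquad\tau_r\sqrt{N_r}\le2^r\tau_r^2,\qquad\sum_r2^r\tau_r^2\le4 .
\end{equation}
We abbreviate $E_{A_0\cup\dots\cup A_{r-1}}$ to $E_r$, so $E_0$ is the identity, and we put $E_\infty=E$. Let $1\le i\le N_r$, and let $H$ consist of the terms of $X_0$ from $A_0,\dots,A_{r-1}$ and at least $\lfloor i/2\rfloor$ terms from $A_r$. Then Lemma \ref{conc}(1) and (3) give
\begin{equation}\label{head}
Q(H,2^{-r})\le C\tau_ri^{-1/2}.
\end{equation}

We enumerate the classes $A_0,A_1,\dots$ one after another. For $j\in A_r$, let $\bar d_{k,j}$ be the average of $d_{k,j}$ over all orders of $A_r$. Let $\beta_j(y)$ be the same average of
\[
\sup_{|x-x'|\le2^{-r}}\big|P[x<X_{\prec j}\le x+|a_j|y]-P[x'<X_{\prec j}\le x'+|a_j|y]\big|.
\]

\begin{lem}\label{beta}
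We have $\sum_j\beta_j(y)\le C(1+y)$ and $\sum_{j\in A_r}E\beta_j(Y_0)\le C2^{-r/20}$.
\end{lem}

\begin{proof}
The first bound follows from \eqref{head} and \eqref{tau}. For the second let $b=2^{-r}$. For each $j\in A_r$, generate $a_j\e_{-j}$ by drawing two independent copies and choosing one of them with a fair coin. Their distance $\ell_j$ is distributed as $|a_j|Y_0$. Order $A_r$ at random, independently of this. We estimate the contribution of the index $j$ in position $i$, using $\ell_j$ as the length of the intervals.

Let $H$ consist of the earlier classes and the first $\lfloor i/2\rfloor$ positions. Sort the lengths in the next $m=\lceil i/2\rceil$ positions as $\ell_{(1)}\le\dots\le\ell_{(m)}$, breaking ties by the index. The rank $\varrho$ of $\ell_j$ is uniform and independent of the sorted values. Put $K=\lfloor m^{1/5}\rfloor$. Call $j$ good if $K<\varrho\le m-K$ and $\ell_{(\varrho+K)}-\ell_{(\varrho-K)}\le b/K$. Summed over the ranks, these gaps are at most $2K\ell_{(m)}$, and $E\ell_{(m)}\le b\sqrt{2m}$. So $j$ fails to be good with probability at most $CK^2m^{-1/2}\le Ci^{-1/10}$.

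Condition on the order and on the pairs in these $m$ positions. This leaves the terms of $H$ and the coins independent. If $j$ is good, Lemma \ref{chain} bounds the conditional version of the supremum by $CK^{-1/2}Q(H,b)$. In any case it is at most $(1+\ell_j/b)Q(H,b)$. By the Cauchy-Schwarz inequality and \eqref{head}, position $i$ contributes at most $C\tau_ri^{-11/20}$. The sum over $i$ is at most $C\tau_rN_r^{9/20}\le C2^{-r/20}$ by \eqref{tau}.
\end{proof}

Put $\chi_b(x)=(1+|x|/b)^{-2}$.

\begin{lem}\label{weights}
Fix $J\subset\Z$ and $i\in\Z$, and let $T_l=E_J\chi_b(t-X_{l+i})$. If $b\le\eta\le1$, $0\le w_l\le\eta$ and $\sum w_l\le1$, then for every $p\ge2$
\[
\Big\|\sum_lw_l\big(T_l+T_l^{(l)}\big)\Big\|_p\le C\eta^{1/4},
\]
with $C$ independent of $J$, $i$, $\eta$ and $(w_l)$.
\end{lem}

\begin{proof}
Replacing $b$ by $\eta^{1/4}$ increases the sum. Its mean is then at most $4L\eta^{1/4}$. It is Lipschitz in each of $\e_m$ and $\e_m^*$ with constant $4\eta^{-1/4}B_m$, where $B_m=\sum_lw_l|a_{l+i-m}|$. As $B_m\le\eta$ and $\sum B_m\le1$, Burkholder's inequality bounds the $L^p$ norm of the centered sum by $C\eta^{-1/4}(\sum B_m^2)^{1/2}\le C\eta^{1/4}$.
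\end{proof}

The following estimates will be used twice. Let $0<b\le1$, let $g$ be absolutely continuous with $|g'|\le Cb^{-1}\chi_b$, and for $0\le s<s'\le\infty$ consider
\begin{equation}\label{form}
G=\sum_{k=1}^n(E_s-E_{s'})g(t-X_k)=\sum_l\delta_l .
\end{equation}
Here $\delta_l$ is the sum of the terms $\bar d_{k,k-l}$, formed with $g(t-\cdot)$, over $1\le k\le n$ with $k-l\in\bigcup_{s\le r<s'}A_r$. It is $l$-centered, and by \eqref{kernel}, \eqref{head} and \eqref{tau}
\begin{equation}\label{delta}
|D_l\delta_l|\le C(1+Y_l).
\end{equation}
For $\alpha\in(0,1)$ put
\[
K=b^{-\alpha},\qquad\theta(x)=\min\{(b+|x|)^{-1},Kx^{-2}\}.
\]
For $|y|\le K$ we have $|g(x+y)-g(x)|\le C|y|\theta(x)$. Indeed, if $|x|\ge2|y|$ this follows from the bound on $g'$, and otherwise the left side is at most $C\min\{1,|y|/b\}$ while $|x|\le2K$. Thus
\begin{equation}\label{small}
|D_lg(t-X_k)|\le CK|a_{k-l}|\,\theta(t-X_k)\qquad\text{on }\{Y_l\le K\}.
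\end{equation}
We always have $|D_lG|\le Cb^{-1}Y_l\sum_{k=1}^n|a_{k-l}|$. Since $Y_0$ has all moments, it follows that
\begin{equation}\label{large}
\Big\|\sum_l|D_l\delta_l||D_lG|\ind_{\{Y_l>K\}}\Big\|_p\le Cnb^{-1}\big\|Y_0^2\ind_{\{Y_0>K\}}\big\|_p\le Cnb .
\end{equation}
Finally, let
\[
m_p=\sup_{s,t}\Big\|\sum_{k=1}^n\big(E_s\ind_{\{X_k\le t\}}-F(t)\big)\Big\|_p\le n .
\]
The function $\theta$ has integral at most $C\log(2K/b)\le CK$ and total variation $2/b$. So
\begin{equation}\label{theta}
\Big\|\sum_{k=1}^nE_s\theta(t-X_k)\Big\|_p\le CnK+2m_p/b .
\end{equation}

\begin{lem}\label{apriori}
For even $p$ and every $\alpha\in(0,1)$, $m_p\le Cn^{1/2+\alpha}$.
\end{lem}

\begin{proof}
Take $b=n^{-1/2}$ and $s'=\infty$ in \eqref{form}, with $g$ the uniform distribution function on $[0,b]$. Lemma \ref{resample}(2) and \eqref{delta}--\eqref{theta} give $\|G\|_p^2\le CK^2(nK+\sqrt n\,m_p)$. Since $g(t-x)\le\ind_{\{x\le t\}}\le g(t+b-x)$, we have $m_p\le2\sup_{s,t}\|G\|_p+Lnb$. Hence $m_p^2\le CK^2(nK+\sqrt n\,m_p)$, and so $m_p\le CK^2\sqrt n=Cn^{1/2+\alpha}$.
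\end{proof}

Let $\varphi$ be a real Schwartz function whose Fourier transform equals $1$ on $[-c_0/2,c_0/2]$ and vanishes outside $[-c_0,c_0]$. Put $\varphi_r(x)=2^r\varphi(2^rx)$ and $\Phi_r(x)=\int_{-\infty}^x\varphi_r$. The empirical process will be decomposed into the pieces
\begin{align*}
G_r(t)&=\sum_{k=1}^n(E_0-E_r)(\Phi_r-\Phi_{r-1})(t-X_k),&&r\ge1,\\
M_r(t)&=\sum_{k=1}^n(E_r-E_{r+1})\Phi_r(t-X_k),&&r\ge0 .
\end{align*}
They are centered and smooth in $t$, and they vanish at $\pm\infty$. We have $|\varphi_r'(t-x)|\le C4^r(1+x^2)/(1+t^2)$, hence $\|D_l\varphi_r(t-X_0)\|_2\le C4^r|a_{-l}|/(1+t^2)$. So Lemma \ref{resample}(3) gives the crude bound
\begin{equation}\label{crude}
\|G_r'(t)\|_2+\|M_r'(t)\|_2\le C4^r\sqrt n\,(1+t^2)^{-1}.
\end{equation}

\begin{prop}\label{rough}
There is $c>0$ such that $E\sup_t|G_r(t)|\le C2^{-cr}\sqrt n$ whenever $2\le2^r\le\sqrt n\log n$.
\end{prop}

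\begin{proof}
The variable $G=G_r(t)$ has the form \eqref{form} with $b=2^{-r}$ and $g=\Phi_r-\Phi_{r-1}$. This function also satisfies
\[
|g|\le C\chi_b,\qquad\int g'=0,\qquad\int|g'(u)|(1+|u|/b)\,du\le C .
\]
Put $\eta=b^{1/8}$, $q_0=\lceil r/64\rceil$ and $\gamma=1/2560$.

\emph{Step 1: $D_l\delta_l$ is small on average.} For $\ell\ge0$ and $z\in\R$,
\[
E\big[g(z+\ell-X_{\prec j})-g(z-X_{\prec j})\big]=\int g'(u)\,P[z-u<X_{\prec j}\le z-u+\ell]\,du .
\]
Since $\int g'=0$, we may subtract the value of the probability at $u=0$. This shows $|D_l\bar d_{l+j,j}|\le C\beta_j(Y_l)$ for $j\in A_q$, $q<r$. We use this bound for $q\ge q_0$. The classes with $q<q_0$ contain at most $2^{q_0}\le2b^{-1/64}$ indices. For each of them, $|D_l\bar d_{l+j,j}|$ is bounded by an average of terms $C(T_l+T_l^{(l)})$ as in Lemma \ref{weights}. Define
\[
\Lambda_k=\sum_{l:\,|a_{k-l}|\le\eta}|a_{k-l}|\,|D_l\delta_l| .
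\]
Lemmas \ref{weights} and \ref{beta}, together with the Marcinkiewicz-Zygmund inequality for the independent variables $\sum_j\beta_j(Y_l)$, yield for every $p$
\[
\|\Lambda_k\|_p\le C\big(b^{-1/64}\eta^{1/4}+2^{-q_0/20}+\eta^{1/2}\big)\le Cb^{2\gamma}.
\]
As $\Lambda_k\ind_{\{\Lambda_k>b^\gamma\}}\le b^{-\gamma m}\Lambda_k^{m+1}$ for all $m$, we obtain for every $p$
\begin{equation}\label{lambda}
\big\|\Lambda_k\ind_{\{\Lambda_k>b^\gamma\}}\big\|_p\le Cb^2 .
\end{equation}

\emph{Step 2: moments of $G$.} Take $\alpha=\gamma/4$ and put $\Theta_k=(E_0+E_r)\theta(t-X_k)\le2/b$. The restriction on $r$ gives $b\ge1/n$ and $b^{\alpha-1}\le Cn^{1/2-\alpha/4}$. So \eqref{theta} and Lemma \ref{apriori}, applied with $\alpha/4$, show that $\|\sum_{k=1}^n\Theta_k\|_p\le CnK$.

In $D_lG$ we separate the terms with $|a_{k-l}|>\eta$ from the others. By \eqref{delta} and \eqref{small},
\begin{multline*}
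\sum_l|D_l\delta_l||D_lG|\ind_{\{Y_l\le K\}}\\
\le CK\sum_{i:\,|a_i|>\eta}\ \sum_{l:\,1\le l+i\le n}\big|D_l(E_0-E_r)g(t-X_{l+i})\big|+CK\sum_{k=1}^n\Theta_k\Lambda_k .
\end{multline*}
There are at most $1/\eta$ values of $i$. For each of them, Lemma \ref{weights} with weights $1/n\le b$ bounds the $L^p$ norm of the inner sum by $Cnb^{1/4}$. By \eqref{lambda}, $\|\sum_k\Theta_k\Lambda_k\|_p\le Cn(b^\gamma K+b)$. Together with \eqref{large} and Lemma \ref{resample}(2), this gives for all even $p$
\[
\|G_r(t)\|_p^2\le Cn\big(Kb^{1/8}+K^2b^\gamma\big)\le Cnb^{\gamma/2}.
\]

\emph{Step 3: the supremum.} We have $\sup_t|G_r|^p\le p\int|G_r|^{p-1}|G_r'|$. By Step 2 and \eqref{crude},
\[
E\sup_t|G_r(t)|^p\le p\sup_t\|G_r(t)\|_{2p-2}^{p-1}\int\|G_r'(t)\|_2\,dt\le Cn^{p/2}b^{(p-1)\gamma/4-2}.
\]
It remains to fix $p$ so large that the last exponent is positive.
\end{proof}

To reach the exact condition $\sum|a_j|<\infty$, we must bound $M_r$ without losing a logarithm. The proof uses that a sequence on $\Z$ cannot be almost invariant under too many shifts.

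\begin{prop}\label{smooth}
For all $r\ge0$ and $n\ge1$, $E\sup_t|M_r(t)|\le C2^r\tau_r^2\sqrt n$.
\end{prop}

\begin{proof}
Write $b=2^{-r}$, $\tau=\tau_r$ and $N=N_r$. If $N=0$, then $M_r=0$. Otherwise fix an order of $A_r$, let $j$ be the index in position $i$, and put $v=b\sqrt i\le\tau$. Let $H$ be the part of $X_0$ from the earlier classes and $W$ the part from the first $i-1$ positions. Let $Z_k=\sum_uz_u\e_{k-u}$, where $z_u=a_u$ for the indices after $j$ and $z_u=0$ for all others. Put $\Psi(x)=E\Phi_r(x-W)$. With $l=k-j$, let $\xi_k(x)$ be $\Psi(x-a_j\e_l-Z_k)$ minus its integral over $\e_l$, and let $\Xi_i=\sum_{k=1}^n\xi_k$. Then
\[
M_r(t)=\sum_{i=1}^N\int\Xi_i(t-y)\,P[H\in dy].
\]

\emph{Step 1: reduction to second moments.} Cut $\R$ into intervals $I$ of length $\tau$. We have $Q(H,\tau)\le7L\tau$ by Lemma \ref{conc}(1), and $\sup_I\Xi_i^2\le2\int_I(v^{-1}\Xi_i^2+v\,\Xi_i'^2)$ because $v\le\tau$. With $w(x)=1+x^2/\tau^2$, the Cauchy-Schwarz inequality for the sum over $I$ gives
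\begin{equation}\label{sobolev}
\sup_t\Big|\int\Xi_i(t-y)\,P[H\in dy]\Big|\le C\tau\Big(\int w\,\big(v^{-1}\Xi_i^2+v\,\Xi_i'^2\big)\Big)^{1/2}.
\end{equation}

\emph{Step 2: derivatives of $\Psi$.} Split $W$ into five groups of at least $\lfloor(i-1)/5\rfloor$ terms. In a derivative of order $m\le4$ of the characteristic function of $W$, every Leibniz term leaves one group undifferentiated. By \eqref{cf}, this derivative is therefore at most $Cv^me^{-u^2v^2/C}$ for $|u|\le c_0/b$. The Fourier transform of $\varphi_r$ is supported there, and its $m$-th derivative is at most $Cv^m$. Fourier inversion yields
\begin{equation}\label{psi}
|\Psi^{(q)}(x)|\le Cv^{-q}(1+|x|/v)^{-4},\qquad q=1,2,3 .
\end{equation}

\emph{Step 3: covariances.} Let $m=k-k'\ne0$ and $l'=k'-j$. As $\xi_k$ is $l$-centered and $\xi_{k'}$ is $l'$-centered, two applications of Lemma \ref{resample}(1) give
\[
E[\xi_k\xi_{k'}]=\tfrac14E\big[D_lD_{l'}\xi_k\cdot D_lD_{l'}\xi_{k'}\big].
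\]
With $B=1+|\e_l|+|\e_l^*|+|\e_{l'}|+|\e_{l'}^*|$, Line \eqref{psi} and $b\le v$ imply
\[
|D_lD_{l'}\xi_k(x)|\le Cb\,|z_{j+m}|\,v^{-2}B^6(1+|x-Z_k|/v)^{-4}.
\]
The same holds for $\xi_{k'}$ with $z_{j-m}$ and $Z_{k'}$. Moreover,
\[
\int w(x)\Big(1+\frac{|x-Z_k|}v\Big)^{-4}\Big(1+\frac{|x-Z_{k'}|}v\Big)^{-4}dx\le\frac{Cv\,w(Z_k)}{1+|Z_k-Z_{k'}|/v},
\]
and $\|B^{12}w(Z_k)\|_2\le C$. Put
\[
\Delta_m=\Big(\sum_u(z_u-z_{u+m})^2\Big)^{1/2},\qquad\kappa_m=\min\{1,v/\Delta_m\}^{1/2}.
\]
By Lemma \ref{conc}(2), $E(1+|Z_k-Z_{k'}|/v)^{-2}\le CQ(Z_k-Z_{k'},2v)\le C\kappa_m^2$. Hence
\[
\int w\,|E[\xi_k\xi_{k'}]|\le Cb^2v^{-3}|z_{j+m}z_{j-m}|\,\kappa_m .
\]
Using a single difference, we find in the same way that $\int wE\xi_k^2\le Cb^2/v$. Both bounds hold for the derivatives in $x$ with an additional factor $v^{-2}$. So the expectation of \eqref{sobolev} is at most
\begin{equation}\label{oneterm}
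C\tau\sqrt{n/i}\,\big(1+v^{-1}\Sigma_i^{1/2}\big),\qquad\text{where }\Sigma_i=\sum_{m\ne0}|z_{j+m}z_{j-m}|\,\kappa_m .
\end{equation}

\emph{Step 4: we show $\Sigma_i\le C\tau^2(i/N)^{1/12}$.} Let $\eta=(i/N)^{1/3}$. As $\sum_m|z_{j+m}z_{j-m}|\le\tau^2$, we may assume $\eta\le1/16$. Then $|z_u|>b/2$ for at least $N/2$ indices $u\in A_r$. If $\Delta_m\le b\sqrt N/8$, at most $N/4$ of them satisfy $|z_{u+m}|\le b/4$. So at least $N/4$ of them satisfy $u+m\in A_r\cup A_{r+1}$. Counting pairs $(u,u+m)$, we get
\[
\#\{m:\Delta_m\le b\sqrt N/8\}\le4(N+N_{r+1})\le16\tau^2/b^2 .
\]
Let $\mathcal B=\{m:\Delta_m\le\eta b\sqrt N\}$, which contains $0$, and let $q=\lfloor1/(8\eta)\rfloor$. Since $\Delta_{m+m'}\le\Delta_m+\Delta_{m'}$, the $q$-fold sumset of $\mathcal B$ lies in the set just counted. For nonempty finite sets of integers, $\#(A+A')\ge\#A+\#A'-1$, so this sumset has more than $q(\#\mathcal B-1)$ elements. Therefore $\#\mathcal B-1\le C\eta\tau^2/b^2$, and $\mathcal B$ contributes at most $C\eta\tau^2$ to $\Sigma_i$. For $m\notin\mathcal B$ we have $\kappa_m\le(i/N)^{1/12}$. This proves the claim.

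Summing \eqref{oneterm} over $i$ and using \eqref{tau}, we conclude that
\[
E\sup_t|M_r(t)|\le C\sqrt n\Big(\tau\sqrt N+\frac{\tau^2}b\sum_{i=1}^N\frac1i\Big(\frac iN\Big)^{1/24}\Big)\le C\sqrt n\,\frac{\tau^2}b.\qedhere
\]
\end{proof}

\subsection{$U$-Quantiles}

The degenerate part of a $U$-statistic will be controlled by a deterministic inequality. Let $\mathcal D_q$ be the partition of $(0,1)$ into half-open dyadic intervals of length $2^{-q}$. Let $\mathcal G(\delta)$ be the set of functions $g$ on $(0,1)$ with total variation at most $2+6V$ and $\int|g|\le\delta$.

\begin{lem}\label{haar}
Let $h$ be a symmetric measurable function on $(0,1)^2$ which satisfies the variation condition with constant $V$. Then $g=\int h(\cdot,v)dv$ has total variation at most $2V$. For every $\rho\ge1$ there are $g^\pm\in\mathcal G(V2^{-\rho})$ and numbers $c_{I,I'}\ge0$ with the following properties. If $\mu$ is a probability measure on $(0,1)$ minus Lebesgue measure, then
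\begin{multline*}
\Big|\iint h\,d\mu\,d\mu\Big|\le V2^{-\rho}+2|\mu(g^+)|+2|\mu(g^-)|\\
+\sum_{1\le q'\le q\le\rho}\ \sum_{I\in\mathcal D_q,\,I'\in\mathcal D_{q'}}c_{I,I'}|\mu(I)||\mu(I')|,
\end{multline*}
and $\sum_{I\in\mathcal D_q,I'\in\mathcal D_{q'}}c_{I,I'}\le C2^{q'}$ for $q'\le q$.
\end{lem}

\begin{proof}
The oscillations of $g$ over the closed dyadic intervals of any level sum to at most $V$. Given finitely many points, choose a level at which each interval contains at most one of them. Each interval then meets at most two of the gaps between the points, so $g$ has variation at most $2V$.

Let $h^+$ and $h^-$ be the supremum and infimum of $h$ on each square $I\times I'$ with $I,I'\in\mathcal D_\rho$. Put $g^\pm=\int(h^\pm-h)(\cdot,v)dv$. Then $\sum_{I\in\mathcal D_\rho}\sup_I|g^\pm|\le V$. So $\int|g^\pm|\le V2^{-\rho}$, the step function $g+g^\pm$ has variation at most $4V$, and $g^\pm\in\mathcal G(V2^{-\rho})$. Integrating $h\le h^+$ against the square of the probability measure gives
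\[
\iint h\,d\mu\,d\mu\le\int g^++2\mu(g^+)+\iint h^+d\mu\,d\mu ,
\]
and the reverse inequality holds with $h^-$ and $g^-$.

In the last integral we may replace $\mu$ by its average density on the intervals of $\mathcal D_\rho$. This density has the Haar expansion $\sum_{q=1}^\rho f_q$, where $f_q=2^{q-1}(\mu(I)-\mu(\hat I))$ on $I\in\mathcal D_q$ and $\hat I$ is the sibling of $I$. Let $\Pi_q$ be the difference of the averaging operators of $\mathcal D_q$ and $\mathcal D_{q-1}$. Then
\[
\iint h^\pm\,f_q\otimes f_{q'}=\iint\big((\Pi_q\otimes\Pi_{q'})h^\pm\big)\,f_q\otimes f_{q'} .
\]
On each square of level $q-1$, $|(\Pi_q\otimes\mathrm{id})h^\pm|$ is at most the oscillation of $h$. Hence $\|(\Pi_q\otimes\Pi_{q'})h^\pm\|_{L^1}\le4V2^{-q}$. By symmetry only $q'\le q$ needs to be considered. Inserting the formula for $f_q$ and $f_{q'}$ gives weights with total at most $C2^{-q}2^{q}2^{q'}$.
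\end{proof}

\section{Proof of Main results}

\subsection{Sample Quantiles}

\begin{proof}[Proof of Theorem \ref{thcov}]
After relabelling, the nonzero coefficients of $X$ are $a_1,a_2,\dots$ with $|a_1|\ge|a_2|\ge\dots$. For any order $\prec$ as in Section 3, expand $\ind_{\{X\le t\}}$ into its martingale differences. Given $\e_j$ and $\e_j^*$, the probability that $D_j\ind_{\{X'\le t'\}}\ne0$ vanishes if $a_j'=0$. Otherwise, by Lemma \ref{conc}(1), it is at most
\[
Q(X'-a_j'\e_j,|a_j'|Y_j)\le7(1+Y_j)Q(X',|a_j'|).
\]
As $E(1+Y_j)^2<\infty$, Lemma \ref{resample}(1) and \eqref{kernel} give
\begin{equation}\label{order}
\big|\cov\big[\ind_{\{X\le t\}},\ind_{\{X'\le t'\}}\big]\big|\le C\sum_{j:\,a_ja_j'\ne0}Q(X_{\prec j},|a_j|)\,Q(X',|a_j'|).
\end{equation}

We choose the order at random. Let $\sigma_j^2=\sum_{i\ge j}a_i^2$, and let $\vartheta$ be uniform on $[0,1]$. Group the indices into finite blocks according to the value of $\lfloor\vartheta-\log_2\sigma_j^2\rfloor$. Run through the blocks in increasing order, but through each block in decreasing order of the indices.

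Fix $j$. Then $X_{\prec j}=H+W$, where $H$ comes from the earlier blocks and $W$ from the indices $i>j$ in the block of $j$. The distance $\vartheta_j$ from $\vartheta-\log_2\sigma_j^2$ to the next larger integer is uniform on $(0,1]$. The later blocks have total variance at most $2^{-\vartheta_j}\sigma_j^2$. Therefore
\[
a_j^2+\var W\ge(1-2^{-\vartheta_j})\sigma_j^2\ge\tfrac12\vartheta_j\sigma_j^2,\qquad\var(X-H)\le2\sigma_j^2 .
\]
Lemma \ref{conc}(3) and (1) with $b=|a_j|$ and $\tau=\sqrt2\sigma_j$ give
\[
Q(X_{\prec j},|a_j|)\le C\frac{|a_j|}{\sqrt{\vartheta_j}\,\sigma_j}\,Q(X,\sqrt2\sigma_j)\le C\vartheta_j^{-1/2}Q(X,|a_j|).
\]
Since $E\vartheta_j^{-1/2}=2$, averaging \eqref{order} over $\vartheta$ completes the proof.
\end{proof}

The finite dimensional distributions now follow with second moments only.

\begin{prop}\label{clt}
Assume Condition (A), and let $g$ have total variation at most $V$. Then $n^{-1/2}\sum_{k=1}^n(g(X_k)-Eg(X_k))$ is asymptotically centered normal with variance $\sum_{k\in\Z}\cov[g(X_0),g(X_k)]$. Moreover, $\sup_nn^{-1}\var\sum_{k=1}^ng(X_k)$ tends to zero as $E|g(X_0)|\to0$, uniformly over such $g$.
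\end{prop}

\begin{proof}
Up to a constant and a countable set, $g$ is a signed mixture of indicators of half-lines. So by Theorem \ref{thcov}
\[
|\cov[g(X_0),g(X_k)]|\le\min\Big\{Eg(X_0)^2,\ CL^2V^2\sum_j|a_ja_{j+k}|\Big\}.
\]
The second entry is summable in $k$, and $\|g\|_\infty\le V+E|g(X_0)|$. This proves the convergence of the variances and the second assertion.

By mollifying $g$ and applying the second assertion to the error, it suffices to prove asymptotic normality for Lipschitz $g$. Let $\zeta_k=g(X_k)-E[g(X_k)\,|\,\e_{k-m},\dots,\e_{k+m}]$. Then $\|D_l\zeta_0\|_2\le\min\{C|a_{-l}|,2\|\zeta_0\|_2\}$. By Lemma \ref{resample}(3), $\sup_nn^{-1}\var\sum_{k=1}^n\zeta_k\to0$ as $m\to\infty$. The central limit theorem for $2m$-dependent sequences finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thdon}]
Let $S=n(F_n-F)$, and for large $n$ let $\rho$ be the largest integer with $2^\rho\le\sqrt n\log n$. Summation by parts gives, for functions of $t-X_k$,
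\[
\Phi_\rho=\sum_{r=1}^\rho(E_0-E_r)(\Phi_r-\Phi_{r-1})+\sum_{r=0}^{\rho}(E_r-E_{r+1})\Phi_r+E_{\rho+1}\Phi_\rho .
\]
Since $\Phi_r*\varphi_\rho=\Phi_\rho$ for $r>\rho$, it follows that
\[
S*\varphi_\rho=\sum_{r=1}^\rho G_r+\sum_{r=0}^\rho M_r+\sum_{r>\rho}M_r*\varphi_\rho .
\]
By Propositions \ref{rough} and \ref{smooth}, the expected supremum norms of the terms with $r>r_0$ sum to at most
\[
C\sqrt n\sum_{r>r_0}\big(2^{-cr}+2^r\tau_r^2\big).
\]
By \eqref{tau}, the last sum tends to zero as $r_0\to\infty$. Let $C_0(\R)$ be the space of continuous functions vanishing at $\pm\infty$. For fixed $r$, the sequences $n^{-1/2}G_r$ and $n^{-1/2}M_r$ are tight in $C_0(\R)$ by \eqref{crude}, because the sets $\{x\in C_0(\R):\int(1+t^2)x'(t)^2dt\le C\}$ are relatively compact. Hence $n^{-1/2}S*\varphi_\rho$ is tight in $C_0(\R)$.

It remains to remove the smoothing. Put $\eta=(n\log n)^{-1/2}$ and $\bar S(t)=\eta^{-1}\int_t^{t+\eta}S$. As $S(t)+nLt$ is nondecreasing,
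\[
\bar S(t-\eta)-nL\eta\le S(t)\le\bar S(t)+nL\eta .
\]
The function $\bar S$ is Lipschitz with constant $2\|S\|_\infty/\eta$, so
\[
\|\bar S-\bar S*\varphi_\rho\|_\infty\le C2^{-\rho}\eta^{-1}\|S\|_\infty=o(1)\|S\|_\infty .
\]
By tightness, $\bar S*\varphi_\rho(t)$ and $\bar S*\varphi_\rho(t-\eta)$ both equal $S*\varphi_\rho(t)+o_P(\sqrt n)$, uniformly in $t$. Thus $\|S-S*\varphi_\rho\|_\infty\le o_P(\sqrt n)+o(1)\|S\|_\infty$. Since $\|S*\varphi_\rho\|_\infty=O_P(\sqrt n)$, we get $\|S-S*\varphi_\rho\|_\infty=o_P(\sqrt n)$. Proposition \ref{clt} and the Cram\'er-Wold device identify the limit.
\end{proof}

\subsection{$U$-Quantiles}

\begin{proof}[Proof of Theorem \ref{thu}]
The variables $F(X_k)$ are uniform on $(0,1)$, and $X_k=F^{-1}(F(X_k))$ almost surely. Put
\begin{gather*}
\nu_n(g)=n^{-1/2}\sum_{k=1}^n\Big(g(F(X_k))-\int_0^1g\Big),\\
\omega(\delta)=\sup_n\sup_{g\in\mathcal G(\delta)}\|\nu_n(g)\|_2,\qquad\omega_n^*(\delta)=\sup_{g\in\mathcal G(\delta)}|\nu_n(g)| .
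\end{gather*}
By Proposition \ref{clt} and its proof, $\omega$ is bounded and $\omega(\delta)\to0$ as $\delta\to0$.

If $\e_0$ has all moments, then also $\omega_n^*(1)=O_P(1)$, and $\omega_n^*(\delta_n)=o_P(1)$ whenever $\delta_n\to0$. To see this, note that the limit in Theorem \ref{thdon} is constant wherever $F$ is. So $x_n(u)=\nu_n(\ind_{(0,u]})$ converges weakly to a process with continuous paths on $[0,1]$. If $x_{n,q}$ interpolates $x_n$ linearly between the points $i2^{-q}$, integration by parts gives
\[
\omega_n^*(\delta)\le C\|x_n-x_{n,q}\|_\infty+2^{q+1}\delta\|x_n\|_\infty .
\]
Now let $n\to\infty$ and then $q\to\infty$.

Put $g_t(u)=h_1(F^{-1}(u),t)+U(t)$ and define $W_n$ by
\begin{equation}\label{linear}
\sqrt n\big(U_n(t)-U(t)\big)=2\nu_n(g_t)+W_n(t).
\end{equation}
Adding the diagonal terms changes $U_n(t)$ by $O(1/n)$. So up to $O(n^{-1/2})$, $W_n(t)$ equals $\sqrt n$ times the double integral in Lemma \ref{haar}, with $\mu=n^{-1/2}\nu_n$ and the function of Definition \ref{varcond}. Fix $\delta>0$ and choose $\rho$ with $\delta/2<\sqrt n\,2^{-\rho}\le\delta$. The lemma and the Cauchy-Schwarz inequality give
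\[
\sup_tE|W_n(t)|\le\frac C{\sqrt n}+V\delta+4\omega(V2^{-\rho})+\frac C\delta\,\omega(1)\sum_{q=1}^\rho2^{q-\rho}\omega(2^{-q}).
\]
The last sum is at most $2\omega(2^{-\rho/2})+2^{1-\rho/2}\omega(1)$. Letting $n\to\infty$ and then $\delta\to0$, we obtain $\sup_tE|W_n(t)|\to0$. The same bound with $\omega_n^*$ in place of $\omega$ holds pathwise for $\sup_t|W_n(t)|$. Hence $\sup_t|W_n(t)|=o_P(1)$ if $\e_0$ has all moments.

As $h$ is monotone in $t$, we have $g_t-g_{t'}\in\mathcal G(|U(t)-U(t')|)$. Consequently
\begin{equation}\label{equi}
\begin{split}
\|\nu_n(g_t)-\nu_n(g_{t'})\|_2&\le\omega(|U(t)-U(t')|),\\
|\nu_n(g_t)-\nu_n(g_{t'})|&\le\omega_n^*(|U(t)-U(t')|).
\end{split}
\end{equation}

In case (1), Lines \eqref{linear} and \eqref{equi} show that for each fixed $x$
\begin{equation}\label{local}
\sqrt n\big(U_n(t_p+xn^{-1/2})-U_n(t_p)\big)-U'(t_p)\,x=o_P(1).
\end{equation}
By monotonicity, this holds uniformly for $x$ in compact sets. We finish as in Ghosh \cite{ghos}. The variable $y_n=\sqrt n(p-U_n(t_p))/U'(t_p)$ is bounded in probability. Given $\delta>0$, insert $x=y_n\pm\delta$ in \eqref{local}. With probability tending to one,
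\[
U_n\big(t_p+(y_n-\delta)n^{-1/2}\big)<p<U_n\big(t_p+(y_n+\delta)n^{-1/2}\big),
\]
and then $\sqrt n|R_n'(p)|\le\delta$.

In case (2), we use $\sup_t|W_n(t)|=o_P(1)$, the second bound in \eqref{equi} and the uniform continuity of $U'$ near $T$. They show that \eqref{local} also holds uniformly in $t_p\in T$, and that $y_n$ is bounded in probability uniformly in $t_p\in T$. The same inversion gives $\sup_{p\in U(T)}|R_n'(p)|=o_P(n^{-1/2})$.
\end{proof}

\end{document}
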